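\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MI}{\mathrm{I}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\KL}{\mathrm{D}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}

\title{The Optimal Tradeoff for the Needle Problem\\ over Every Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the needle problem, a streaming algorithm reads $t$ samples from $[n]$. It must decide whether they are uniform, or whether a hidden element has been planted at each position with probability $p$. For $n=\Omega(t^2)$, Lovett and Zhang proved that $\ell$ passes and $s$ bits of space give small constant error only if $\ell p^2 st=\Omega(1/\log t)$. Braverman et al.\ improved this to $\ell p^2st=\Omega(1)$, which is optimal for large domains.

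We show that the true tradeoff depends on the domain, and we determine the dependence. For every $n\ge 2$, constant error requires
$$
\ell p^2 s t=\Omega\left(\log\left(2+\frac{1}{pn}\right)\right).
$$
We also determine the best distinguishing advantage. It is $1-e^{-\Theta(\cE)}$, where $\cE$ is $p^2t$ times the minimum of $\ell s/\log(2+1/(pn))$, $n$ and $1/p$. In particular, the advantage is $O(\ell p^2st)$ over every domain. The matching algorithm needs $\Omega(\log t)$ bits of space, and a number of samples within a logarithmic factor of the statistical threshold (within a constant factor if $n\le 1/p$).

The proof works directly with the likelihood ratios of memory states. Over large domains, it cuts the stream halfway between consecutive needles. Over small domains, it gains a logarithm because one memory state has to serve logarithmically many time scales.
\end{abstract}

\section{Introduction}
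\label{sec:intro}

The \emph{needle problem} \cite{AMOP08,CMVW16,LZ23} is a standard source of lower bounds for stochastic streams. Its parameters are a domain size $n\ge2$, a number of samples $t$, and a needle probability $p$, which we always take in $(0,1/2]$. The task is to tell apart two distributions on $[n]^t$.
\begin{itemize}
\item \textbf{Uniform:} the samples are independent and uniform.
\item \textbf{Planted:} a uniform $x\in[n]$, the needle, is drawn once. Each sample is then independently set to $x$ with probability $p$, and is uniform otherwise.
\end{itemize}
An algorithm makes $\ell\ge1$ passes over the same stream and keeps $s\ge1$ bits between samples. Its transitions may depend arbitrarily on the pass, the position, and a random string for which it is not charged. Its \emph{advantage} is its acceptance probability on planted streams minus that on uniform streams.

\paragraph{Known tradeoffs.}
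Andoni et al.\ \cite{AMOP08} showed that one pass and small constant error require $p^{2.5}st^{1.5}=\Omega(1)$, and Crouch et al.\ \cite{CMVW16} conjectured the bound $p^2st=\Omega(1)$. The main theorem of Lovett and Zhang \cite{LZ23} is that $\ell p^2st\log t=\Omega(1)$ when $n=\Omega(t^2)$. Braverman, Garg, Li, Wang, Woodruff and Zhang \cite{BGLWWZ24} then proved $\ell p^2st=\Omega(1)$ for $n\ge100t$, and gave a one-pass algorithm with space $O(1/(p^2t))$ for $p\le 1/\sqrt{t\log^3t}$.

These results concern large domains and constant error. The lower bounds pass to smaller domains by merging symbols, but this does not reveal whether a small domain makes the problem strictly harder. We show that it does, as soon as $n\ll1/p$. Our bound holds for every domain size and every level of advantage. To state it, put
\begin{equation}
\label{eq:parameters}
\Lambda=\log\left(2+\frac{\min\{t,1/p\}}{n}\right),
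\qquad
\cE=p^2t\cdot\min\left\{\frac{\ell s}{\Lambda},\ n,\ \frac1p\right\}.
\end{equation}
In the main case $pt\ge1$, we simply have $\Lambda=\log(2+1/(pn))$.

\begin{theorem}[Main theorem]
\label{thm:main}
There is an absolute constant $C$ such that, for all $n,p,t,\ell,s$, every $\ell$-pass algorithm with space $s$ has advantage at most $1-e^{-C\cE}$. In particular, its advantage is $O(\ell p^2st/\Lambda)$, and any constant advantage requires
$$
\ell p^2st=\Omega\left(\log\left(2+\frac1{pn}\right)\right).
$$
\end{theorem}

The last assertion uses that $\cE=\Omega(1)$ forces $pt=\Omega(1)$. The terms $n$ and $1/p$ in \eqref{eq:parameters} express limits that hold even with unbounded space. Our second theorem says that $\cE$ is the right exponent.

\begin{theorem}[Matching algorithm]
\label{thm:upper}
There are absolute constants $c,C>0$ for which the following holds. Let $m=\min\{n,\lfloor1/p\rfloor\}$, and assume that $s\ge C\log t$ and $p^2mt\ge C\log m$. Then some $\ell$-pass algorithm with space $s$ has advantage at least $1-e^{-c\cE}$.
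\end{theorem}

If $n\le1/p$, the assumption on $t$ is, up to the constant, necessary for constant advantage.\footnote{The $\chi^2$-divergence of the planted distribution from the uniform one is $\frac1n(1+p^2(n-1))^t+\frac{n-1}{n}(1-p^2)^t-1\le(e^{p^2nt}-1)/n$.} If $n>1/p$, it asks for a logarithmic expected number of needles.

Theorem~\ref{thm:main} improves on \cite{LZ23,BGLWWZ24} in two ways. The first is the factor $\Lambda$. For example, take one pass, constant error and $p=t^{-2/3}$. The space complexity is $\Theta(t^{1/3})$ when $n\ge t^{2/3}$, but it is $\Theta(t^{1/3}\log t)$ when $n=\sqrt t$. The second is the dependence on the advantage, which also matters for the large domains of those papers: an algorithm with an $\eta$ fraction of the required space has advantage only $O(\eta)$. For large domains and constant error we recover the bound of \cite{BGLWWZ24}, with a short proof.

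\subsection{Application: frequency moments with signed updates}

Consider a stream of $t$ independent updates $(y,\sigma)\in[n]\times\{-1,1\}$, drawn from an unknown distribution. Let $f_y$ be the sum of the signs of the updates to $y$, and let $F_k=\sum_y|f_y|^k$. For stochastic streams without signs, the needle problem gives a space bound of $\Omega(n^{1-2/k}/\ell)$ \cite{CMVW16,LZ23,BGLWWZ24}. With signs, the factor $\Lambda$ turns bits into words.

\begin{corollary}
\label{cor:moments}
Fix $k\ge2$ and let $t\ge n^3$. Suppose that for every distribution of updates, an $\ell$-pass algorithm approximates $F_k$ within a factor of $2$ with probability at least $2/3$. Then its space is $\Omega_k(n^{1-2/k}\log(t)/\ell)$.
\end{corollary}

A one-pass bound with a word-length factor was proved for worst-case turnstile streams in \cite{WW15}, through a reduction to linear sketches. Corollary~\ref{cor:moments} allows any number of passes, independent updates, and polynomial stream length.

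\subsection{Proof approach}

We analyze the algorithm on the uniform distribution only. The \emph{crossing sequence} at a position records the memory states there in all the passes. Given the crossing sequences at a set of cuts, the blocks between the cuts are independent. For a fixed needle, the likelihood ratio of these crossing sequences is therefore a product over the blocks. Taking logarithms, we are left with two tasks: to show that each factor is close to $1$, and to show that the first-order terms cancel when we average over the needle.

\paragraph{Large domains.}
We use blocks of length about $1/p$. A single needle in a block looks like a uniform sample, so its contribution cancels exactly. If a block holds several needles, we cut it halfway between consecutive ones. A given position is the cut to the left, or to the right, of a given needle with probability at most $2p$. This spreads the cost evenly over the memory states, and no logarithm is lost.

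\paragraph{Small domains.}
If $n\ll1/p$, every symbol occurs many times in a block, and the algorithm must detect a slight excess in one count. To first order, what it learns is measured by the fraction of the variance of the counts that is explained by the two ends of the block. This fraction can only decrease when the block length is tripled. We show that it is controlled by the information that the ends of an interval hold about its middle third. Summed over all scales, this information is only $O(\ell s)$. There are about $\Lambda$ scales, so at the largest one the fraction is $O(\ell s/(n\Lambda))$.

Two more steps are needed. The counts have Poisson tails, which would cost extra factors depending on $n$. We control them by applying the large-domain estimate with the larger needle probability $1/n$. Finally, a martingale argument supplies the cancellation over the needle.

\subsection{Related works}

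Exposing the positions of the needles and giving each to a separate player is the approach of \cite{AMOP08,LZ23,BGLWWZ24}. Our Lemma~\ref{lem:short} is a variant of it, closest to \cite{BGLWWZ24}. Crossing sequences go back to Hennie \cite{Hen65}. Bounding a divergence by a sum over players is the idea behind the inequalities of Jayram \cite{Jay09} and Braverman et al.\ \cite{BGMNW16}. Garg et al.\ \cite{GHPS26} extend the latter to multi-pass detection of other planted structures.

For $n=2$, the needle problem is a version of the coin problem. Logarithmic space bounds for the coin problem appear in \cite{BGW20,BGZ21} for one pass and in \cite{BGLWWZ24} for several passes, and \cite{BGW20,BGLWWZ24} also give direct sum theorems for computing many majorities. The insight that memory is charged once per time scale comes from \cite{BGW20}. Our setting differs in that only one unknown symbol is biased, and the algorithm may spend very little time on a typical symbol. Further multi-pass bounds for learning and for coins are in \cite{LWZ25,KJ26}.

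Advantage bounds that are linear in the communication are known for two-party unique disjointness \cite{BM13,GW16}. Dinur \cite{Din20} and Li and Lyu \cite{LL25} apply them to other streaming problems. Our algorithm combines sequential testing, as used for finding a biased coin \cite{CK14}, with the idea of keeping many short-lived candidates \cite{BKSV14,BGLWWZ24}.

\paragraph{Paper organization.}
Section~\ref{sec:blocks} reduces the problem to estimates for single blocks. Section~\ref{sec:short} proves an estimate valid for all domains, and Section~\ref{sec:small} sharpens it for small domains. Section~\ref{sec:needle} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:moments}. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}, and Section~\ref{sec:open} lists open problems.

\section{Cutting the stream into blocks}
\label{sec:blocks}

In Sections~\ref{sec:blocks}--\ref{sec:needle} we fix an algorithm with advantage $\Adv$, and write $S=\ell s$. By fixing its best random string we may take it to be deterministic.

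\paragraph{Notations.}
Logarithms are natural, $u_+=\max\{u,0\}$, and $u_-=(-u)_+$. An interval is a set $(a,b]=\{a+1,\ldots,b\}$ of integers. Let $(X_i)_{i\in\Z}$ be independent and uniform in $[n]$. The algorithm reads $X_1,\ldots,X_t$, and its state does not change at other positions. The symbol $\E$ denotes expectation over $X$, and $\E_x$ denotes the average over $x\in[n]$. For a family of random variables $Z=(Z^x)_{x\in[n]}$, we write $\|Z\|^2=\E_x\E[(Z^x)^2]$.

We write $\Ent$, $\MI$ and $\KL$ for entropy, mutual information and relative entropy. Besides the chain rule and data processing, we use the following standard facts (see \cite[Chapters 2 and 4]{BLM13} for the last one).
\begin{enumerate}
\item[(I1)] If $Y_1,\ldots,Y_k$ are independent, then $\sum_j\MI(Y_j:Z)\le\Ent(Z)$.
\item[(I2)] For distributions $\mu,\nu$ we have $\sum_j(\sqrt{\mu(j)}-\sqrt{\nu(j)})^2\le\min\{2,\KL(\mu\|\nu)\}$.
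\item[(I3)] If $\Pr_\nu[|Z-z_0|\ge u]\le2e^{-u^2/v}$ for some $z_0$ and all $u\ge0$, then every $\mu$ satisfies $(\E_\mu Z-\E_\nu Z)^2=O(v\,\KL(\mu\|\nu))$.
\end{enumerate}
We also use three functions:
$$
\psi(u)=\frac{u^2}{1+|u|},\qquad \kappa(u)=u-\log(1+u),\qquad h(u)=(1+u)\log(1+u)-u.
$$
All three are nonnegative and convex, and vanish at $0$. The function $\psi$ is $1$-Lipschitz.

\begin{claim}
\label{claim:calc}
The following inequalities hold.
\begin{enumerate}
\item $\psi(u)/2\le h(u)\le u^2$ for $u\ge-1$.
\item $(u-1)_+\le2\kappa(u)$ for $u>-1$, and $\kappa(u)=O(\psi(u))$ for $u\ge-3/4$.
\item If $u_1,\ldots,u_k\ge-1$, then $\prod_j(1+u_j)-1-\sum_ju_j\ge-4k\sum_j\psi(u_j)$.
\end{enumerate}
\end{claim}

\begin{proof}
For the first item, use Taylor's theorem with $h''(u)=1/(1+u)$, and $\log(1+u)\le u$. For the second, $\kappa$ lies above its tangent at $1$, and $\kappa/\psi$ has finite limits at $0$ and at $+\infty$.

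For the third, let $P=\sum_j(u_j)_+$ and $N=\sum_j(u_j)_-$. The product is at least $(1+P)(1-N)$, which is trivial if $N>1$. So the left side is at least $-PN$. It remains to note that $uv\le2\psi(u)+2\psi(v)$ for $u\ge0$ and $0\le v\le1$. Indeed, $uv\le(u^2+v^2)/2$ suffices if $u\le1$, and $uv\le u\le2\psi(u)$ if $u>1$.
\end{proof}

\subsection{Crossing sequences}

Let $\Gamma\in(\{0,1\}^s)^\ell$ list the states at the ends of the $\ell$ passes. Given a guess $\gamma$ for $\Gamma$, we can run all the passes side by side, starting the first from the initial state and pass $j\ge2$ from $\gamma_{j-1}$. Let $\Pi^\gamma_a$ consist of $\gamma$ and the $\ell$ states of this run after position $a$. It is a function of $X_{\le a}$. Call the run \emph{consistent} if pass $j$ ends in $\gamma_j$ for every $j$. By induction on $j$, this happens exactly when $\gamma=\Gamma$.

\begin{definition}[Crossing sequences]
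The crossing sequence at $a\in\Z$ is $\Pi_a=\Pi_a^\Gamma$. For an interval $I=(a,b]$, we write $\Pi_I=(\Pi_a,\Pi_b)$.
\end{definition}

Each $\Pi_a$ determines the output, and $\Ent(\Pi_I)=O(S)$.

\begin{lemma}[Rectangle property]
\label{lem:rect}
Let $k\ge0$, let $a_0<\cdots<a_k$, and put $I_j=(a_{j-1},a_j]$. Given $\Pi_{a_0},\ldots,\Pi_{a_k}$, the strings $X_{\le a_0},X_{I_1},\ldots,X_{I_k},X_{>a_k}$ are independent, and $X_{I_j}$ has the same law as it has given $\Pi_{I_j}$ alone.
\end{lemma}

\begin{proof}
Fix possible values $\pi_0,\ldots,\pi_k$. They contain a common guess $\gamma$. These values occur if and only if $X_{\le a_0}$ takes the run with guess $\gamma$ to $\pi_0$, each $X_{I_j}$ takes it from $\pi_{j-1}$ to $\pi_j$, and $X_{>a_k}$ takes it from $\pi_k$ to a consistent end. This is a product event, and its condition on $X_{I_j}$ depends only on $(\pi_{j-1},\pi_j)$.
\end{proof}

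The case $k=0$ gives a \emph{Markov property}: given $\Pi_a$, the samples and crossing sequences up to $a$ are independent of those after $a$.

\subsection{Likelihood ratios}

Let $\phi_x(y)=n\cdot\mathbf 1[y=x]-1$. This has mean zero in each of $x$ and $y$. If $\mu$ is a distribution on $[n]$, its relative entropy from the uniform distribution is $\E_xh(n\mu(x)-1)$. Hence Claim~\ref{claim:calc} gives, for every random variable $Z$,
\begin{equation}
\label{eq:psi-info}
\E_x\E\,\psi\big(\E[\phi_x(X_i)\mid Z]\big)\le2\,\MI(X_i:Z).
\end{equation}
For an interval $I$, let
$$
L_I^x=\prod_{i\in I}(1+p\phi_x(X_i)),\qquad \Phi_I^x=\sum_{i\in I}\phi_x(X_i).
$$
Thus $L_I^x$ is the likelihood ratio for planting the needle $x$ in $I$. We are interested in the part of it that can be seen from the ends of $I$. Define
$$
g_I^x=\E[L_I^x\mid\Pi_I]-1,\qquad \lambda_I^x=\E[\Phi_I^x\mid\Pi_I],\qquad q_I^x=g_I^x-p\lambda_I^x.
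$$
All three have mean zero, and they vanish if $I$ misses $[t]$. Also $\E_x\lambda_I^x=0$ identically. If $p|I|\le1$, then $L_I^x\ge(1-p)^{|I|}\ge\max\{1/4,1-p|I|\}$, so
\begin{equation}
\label{eq:floor}
g_I^x\ge-\min\{3/4,\ p|I|\}.
\end{equation}

\begin{definition}[Cost of an interval]
The cost of $I$ is $K(I)=\E_x\E\,\kappa(g_I^x)=-\E_x\E\log(1+g_I^x)$.
\end{definition}

Suppose that a random variable determines the output, and let $\rho$ be the ratio of its planted law to its uniform law. By Jensen's inequality,
\begin{equation}
\label{eq:adv}
1-\Adv\ \ge\ \E\min\{1,\rho\}\ \ge\ \exp\big(-\E(\log\rho)_-\big).
\end{equation}

\begin{lemma}
\label{lem:blocks}
Let $\cB$ be a partition of an interval $I$ into intervals. Then $K(I)\le\sum_{B\in\cB}K(B)$. If $[t]\subseteq I$, then
$$
\log\frac1{1-\Adv}\le\E[W_-]+\sum_{B\in\cB}K(B),\qquad\text{where}\quad W=\sum_{B\in\cB}\E_xg_B^x.
$$
\end{lemma}

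\begin{proof}
Let $\Pi_\cB$ list the crossing sequences at the ends of all the blocks. By Lemma~\ref{lem:rect}, $\E[L_I^x\mid\Pi_\cB]=\prod_B(1+g_B^x)$. Conditioning on $\Pi_I$ and using the concavity of the logarithm gives the first assertion.

For the second, plant the needle throughout $I$; the extra positions do not affect the algorithm. The likelihood ratio of $\Pi_\cB$ is $\rho=\E_x\prod_B(1+g_B^x)$, and
$$
\log\rho\ge\sum_B\E_x\log(1+g_B^x)=W-\sum_B\E_x\kappa(g_B^x).
$$
Now apply \eqref{eq:adv}.
\end{proof}

\section{Short intervals}
\label{sec:short}

The estimates of this section hold for every domain size. Together with Lemma~\ref{lem:blocks}, they are all that is needed when $\Lambda=O(1)$.

\begin{lemma}
\label{lem:short}
If $p|I|\le1$, then $\E_x\E|q_I^x|=O(p^2|I|S)$.
\end{lemma}

\begin{proof}
Let $T\subseteq I$ contain each position independently with probability $p$. Then
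$$
q_I^x=\E_T\,\E[Q_T^x\mid\Pi_I],\qquad\text{where}\quad Q_T^x=\prod_{i\in T}(1+\phi_x(X_i))-1-\sum_{i\in T}\phi_x(X_i).
$$
Note that $Q_T^x$ has mean zero, and that it vanishes when $|T|\le1$.

Fix $T$ with $|T|\ge2$. For each two consecutive elements $i<i'$ of $T$, cut $I$ after position $\lfloor(i+i')/2\rfloor$. Each $i\in T$ then lies in its own piece $J(i)$. Put $u_i^x=\E[\phi_x(X_i)\mid\Pi_{J(i)}]$. By Lemma~\ref{lem:rect}, the expectation of $Q_T^x$ given the crossing sequences at the ends of all the pieces is
$$
Z^x=\prod_{i\in T}(1+u_i^x)-1-\sum_{i\in T}u_i^x.
$$
Since $Z^x$ has mean zero, $\E|Z^x|=2\E[Z^x_-]$. Claim~\ref{claim:calc}(3) and \eqref{eq:psi-info} therefore give
$$
\E_x\E\big|\E[Q_T^x\mid\Pi_I]\big|\le\E_x\E|Z^x|\le16|T|\sum_{i\in T}\MI(X_i:\Pi_{J(i)}).
$$
Averaging over $T$, we obtain
\begin{equation}
\label{eq:weights}
\E_x\E|q_I^x|\le16\sum_{J\subsetneq I}\ \sum_{i\in J}w(i,J)\,\MI(X_i:\Pi_J).
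\end{equation}
Here $J$ ranges over intervals, and $w(i,J)=\E_T\big[|T|\cdot\mathbf 1[\,|T|\ge2,\ i\in T,\ J(i)=J\,]\big]$.

Let $e(J)\in\{1,2\}$ be the number of ends of $J$ that are not ends of $I$. For $J(i)=J$ to hold, each such end forces the neighbor of $i$ in $T$ on that side into one of two positions. So $T$ must contain one of at most $2^{e(J)}$ specified sets of size $1+e(J)$. Given that it contains such a set, $T$ has expected size at most $3+p|I|\le4$. Hence $w(i,J)\le4p(2p)^{e(J)}$.

By (I1), $\sum_{i\in J}\MI(X_i:\Pi_J)=O(S)$ for each $J$. At most $2|I|$ intervals have $e(J)=1$, and at most $|I|^2$ have $e(J)=2$. Thus \eqref{eq:weights} is $O\big((p^2|I|+p^3|I|^2)S\big)=O(p^2|I|S)$.
\end{proof}

\begin{lemma}
\label{lem:cost}
Every interval $I$ satisfies $K(I)=O\big(pS(1+p|I|)\big)$.
\end{lemma}

\begin{proof}
By the first part of Lemma~\ref{lem:blocks}, it suffices to prove $K(I)=O(pS)$ when $p|I|\le1$. In this case \eqref{eq:floor} and Claim~\ref{claim:calc}(2) give $\kappa(g_I^x)=O(\psi(g_I^x))$. Since $\psi$ is $1$-Lipschitz and convex, with $\psi(0)=0$,
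$$
\psi(g_I^x)\le|q_I^x|+\psi(p\lambda_I^x)\le|q_I^x|+p\sum_{i\in I}\psi\big(\E[\phi_x(X_i)\mid\Pi_I]\big).
$$
The first term has average $O(pS)$ by Lemma~\ref{lem:short}. So does the second, by \eqref{eq:psi-info} and (I1).
\end{proof}

\section{Gaining a logarithm over small domains}
\label{sec:small}

The goal of this section is the following estimate.

\begin{lemma}
\label{lem:gain}
Let $R\ge3$ be a power of three with $R^3n\le\min\{t,1/p\}$, and let $r=Rn$. Then for all $0\le d\le r$,
$$
\sum_{a\in\Z}\|g_{(a,a+d]}\|^2=O\left(r\cdot\frac{p^2tS}{\log R}\right).
$$
\end{lemma}

We first relate the counts of the symbols to information. We then compare different scales, which bounds the linear part $\lambda$. The nonlinear part $q$ comes last.

\subsection{Counts and information}

Let $N_I^x$ be the number of occurrences of $x$ in $X_I$, so that $\Phi_I^x=nN_I^x-|I|$. The counts of different symbols are dependent, but this costs only a constant factor.

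\begin{claim}
\label{claim:split}
For every random variable $Z$ we have $\sum_x\MI(N_I^x:Z)\le5\,\MI(X_I:Z)$.
\end{claim}

\begin{proof}
Let $\mu$ be a distribution on $[n]$, and put $u_x=n\mu(x)-1$, so $1+|u_x|\le n$. By Claim~\ref{claim:calc}(1), the relative entropy of $\mathrm{Bernoulli}(\mu(x))$ from $\mathrm{Bernoulli}(1/n)$ is
$$
\frac{h(u_x)}n+\frac{n-1}{n}\,h\left(\frac{-u_x}{n-1}\right)\le\frac{h(u_x)}n+\frac{u_x^2}{n(n-1)}\le\frac{h(u_x)}n+\frac{\psi(u_x)}{n-1}\le\frac{5h(u_x)}n.
$$
Let $Y_i^x=\mathbf 1[X_i=x]$. Summing over $x$ shows that $\sum_x\MI(Y_i^x:Z')\le5\,\MI(X_i:Z')$ for every $Z'$. Now let $Z_i$ consist of $Z$ and the samples in $I$ before position $i$. The chain rule and independence give
$$
\MI(N_I^x:Z)\le\sum_{i\in I}\MI(Y_i^x:Z_i),\qquad \MI(X_I:Z)=\sum_{i\in I}\MI(X_i:Z_i),
$$
and the claim follows.
\end{proof}

The next lemma handles unusually large counts. The point is that the bound is proportional to $S$, although the sum has $n$ terms.

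\begin{lemma}
\label{lem:tail}
Let $R\ge1$ and $|I|\le Rn$. Let $\zeta$ be a real function with $\zeta(j)^2\le\eta(1+2^{j-2R})$ for $0\le j\le|I|$. Then
$$
\sum_x\Var\big(\E[\zeta(N_I^x)\mid\Pi_I]\big)=O(\eta RS).
$$
\end{lemma}

\begin{proof}
Let $\tilde L^x$ and $\tilde g^x$ be defined like $L_I^x$ and $g_I^x$, but with needle probability $1/n$. The crossing sequences are those of the same fixed algorithm, so Lemma~\ref{lem:cost} applies with $1/n$ in place of $p$. It gives $\sum_x\E\,\kappa(\tilde g^x)=O(RS)$. Moreover,
$$
\tilde L^x=\left(1-\frac1n\right)^{|I|}\left(\frac{2n-1}{n-1}\right)^{N_I^x}\ge2^{N_I^x-2R},
$$
so $\zeta(N_I^x)^2\le\eta(1+\tilde L^x)$.

Fix $x$. Let $\nu$ be the law of $N_I^x$, and let $\mu$ be its law given $\Pi_I$. Then $\E_\nu\zeta^2\le2\eta$ and $\E_\mu\zeta^2\le\eta(2+\tilde g^x)$. By Cauchy--Schwarz, (I2) and Claim~\ref{claim:calc}(2),
\begin{align*}
(\E_\mu\zeta-\E_\nu\zeta)^2
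&\le2\big(\E_\mu\zeta^2+\E_\nu\zeta^2\big)\sum_j\left(\sqrt{\mu(j)}-\sqrt{\nu(j)}\right)^2\\
&\le2\eta\big(5+(\tilde g^x-1)_+\big)\min\{2,\KL(\mu\|\nu)\}\\
&\le10\eta\,\KL(\mu\|\nu)+8\eta\,\kappa(\tilde g^x).
\end{align*}
Take expectations and sum over $x$. The first term contributes $O(\eta S)$ by Claim~\ref{claim:split}, and the second contributes $O(\eta RS)$.
\end{proof}

\begin{lemma}
\label{lem:level1}
Let $R\ge1$, and let $I\subseteq J$ be intervals with $|I|\le Rn$. Then
$$
\big\|\E[\Phi_I\mid\Pi_J]\big\|^2=O\Big(Rn\big(\MI(X_I:\Pi_J)+2^{-R}S\big)\Big).
$$
\end{lemma}

\begin{proof}
The left side equals $n\sum_x\Var(\E[N_I^x\mid\Pi_J])$. Write $N_I^x=Z^x+\zeta(N_I^x)$, where $Z^x=\min\{N_I^x,3R\}$ and $\zeta(j)=(j-3R)_+$. We bound the two parts separately.

Let $z_0=|I|/n\le R$. We have $|Z^x-z_0|\le\min\{3R,|N_I^x-z_0|\}$, so Bernstein's inequality gives $\Pr[|Z^x-z_0|\ge u]\le2e^{-u^2/(4R)}$ for all $u\ge 0$. By (I3) and Claim~\ref{claim:split},
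$$
\sum_x\Var\big(\E[Z^x\mid\Pi_J]\big)=O\big(R\cdot\MI(X_I:\Pi_J)\big).
$$

By Lemma~\ref{lem:rect}, $\E[\zeta(N_I^x)\mid\Pi_J]$ is the expectation of $\E[\zeta(N_I^x)\mid\Pi_I]$ given $\Pi_J$, so its variance is no larger. Since $\zeta(j)^2\le2\cdot2^{j-3R}$, Lemma~\ref{lem:tail} bounds the sum of these variances by $O(2^{-R}RS)$.
\end{proof}

\subsection{Sharing memory between scales}

For $d\ge0$, define
$$
F(d)=\sum_{a\in\Z}\|\lambda_{(a,a+d]}\|^2.
$$
If $d\le t$, at most $2t$ terms are nonzero. Lemma~\ref{lem:level1} with $J=I$ gives $F(d)=O(dtS)$ for $n\le d\le t$. We improve on this using the next claim.

\begin{claim}
\label{claim:scales}
Let $3^kn\le t$ and $d_j=3^jn$. Put
$$
M_j=\sum_{a\in\Z}\MI\big(X_{(a+d_j,\,a+2d_j]}:\Pi_{(a,\,a+3d_j]}\big).
$$
Then $\sum_{j=0}^{k-1}M_j=O(tS)$.
\end{claim}

\begin{proof}
Write $b=a+3d_j$. A term is zero unless the middle third of $(a,b]$ meets $[t]$, and then $a,b\in[-t,2t]$. By the chain rule, the term equals
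$$
\MI\big(X_{(a+d_j,\,a+2d_j]}:\Pi_a\big)+\MI\big(X_{(b-2d_j,\,b-d_j]}:\Pi_b\mid\Pi_{b-3d_j}\big).
$$
For fixed $a$, the intervals $(a+d_j,a+2d_j]$ are disjoint. So by (I1), the first summands add up over $j$ to at most $\Ent(\Pi_a)$.

By the Markov property at $b-d_j$,
$$
\Ent\big(\Pi_b\mid\Pi_{b-3d_j},X_{(b-2d_j,\,b-d_j]}\big)\ge\Ent\big(\Pi_b\mid\Pi_{b-d_j}\big).
$$
Hence the second summand is at most $\Ent(\Pi_b\mid\Pi_{b-d_{j+1}})-\Ent(\Pi_b\mid\Pi_{b-d_j})$. For fixed $b$, these differences are nonnegative and telescope to at most $\Ent(\Pi_b)$. There are $O(t)$ values of $a$ and of $b$, which proves the claim.
\end{proof}

\begin{lemma}
\label{lem:fisher}
Let $r=3^kn\le t$. Then $F(d)=O\big(rtS/(k+1)\big)$ for all $0\le d\le r$.
\end{lemma}

\begin{proof}
Let $I,I'$ be disjoint subintervals of $J$. Conditioning on the crossing sequences at the ends of all three intervals and using Lemma~\ref{lem:rect}, we get
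$$
\E[\lambda_I^x\lambda_{I'}^x]=\E[\Phi_I^x\Phi_{I'}^x]=0,\qquad
\E[\Phi_I^x+\Phi_{I'}^x\mid\Pi_J]=\E[\lambda_I^x+\lambda_{I'}^x\mid\Pi_J].
$$
Therefore
\begin{equation}
\label{eq:orth}
\big\|\E[\Phi_I+\Phi_{I'}\mid\Pi_J]\big\|^2\le\|\lambda_I\|^2+\|\lambda_{I'}\|^2.
\end{equation}
In particular $F(d+d')\le F(d)+F(d')$. So with $d_j=3^jn$, the sequence $f_j=F(d_j)/d_j$ is nonincreasing. Lemma~\ref{lem:level1} with $R=1$ gives $F(d)=O(ntS)$ for $d\le n$, and hence $f_0=O(tS)$.

Let $j<k$, and split an interval $J$ of length $3d_j$ into consecutive thirds $I_1,I_2,I_3$. Using $(u+v)^2\le\frac54u^2+5v^2$ and \eqref{eq:orth},
$$
\|\lambda_J\|^2\le\frac54\big(\|\lambda_{I_1}\|^2+\|\lambda_{I_3}\|^2\big)+5\big\|\E[\Phi_{I_2}\mid\Pi_J]\big\|^2.
$$
The last term is nonzero for at most $2t$ positions of $J$, and for these we apply Lemma~\ref{lem:level1} with $R=3^j$. Summing over $J$ and dividing by $3d_j$ gives
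$$
f_{j+1}\le\frac56f_j+O\big(M_j+2^{-3^j}tS\big).
$$
Now sum over $j<k$ and use Claim~\ref{claim:scales}. This yields $\sum_{j=0}^kf_j=O(tS)$, and monotonicity gives $f_j=O(tS/(j+1))$ for all $j\le k$.

Finally, any $d\le r$ is the sum of a number smaller than $n$ and at most two copies of each of $d_0,\ldots,d_k$. By subadditivity,
$$
F(d)=O\left(ntS\sum_{j=0}^k\frac{3^j}{j+1}\right)=O\left(\frac{rtS}{k+1}\right).
$$
\end{proof}

\subsection{The nonlinear part}

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
Put $\epsilon=pn$, so $\epsilon\le R^{-3}\le1/27$. Let $|I|\le r$. The variable $L_I^x-1-p\Phi_I^x$ is a function $\zeta(N)$ of $N=N_I^x$, and its expectation given $\Pi_I$ is $q_I^x$. Let $y=\epsilon(N+R)$. Since $\sum_{i\in I}|p\phi_x(X_i)|\le y$, expanding the product gives
$$
|\zeta(N)|\le e^y-1-y\le y^2e^y.
$$
If $N\le4R$, then $\zeta(N)^2=O(\epsilon^4R^4)$. If $N>4R$, then $\zeta(N)^2=O(\epsilon^4N^4e^{N/10})=O(\epsilon^42^{N/2})$, and $N/2\le N-2R$. So Lemma~\ref{lem:tail} applies with $\eta=O(\epsilon^4R^4)$. As $p^2r=\epsilon^2R/n$, it gives
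$$
\|q_I\|^2=O(\epsilon^4R^5S/n)=O(p^2rS\cdot\epsilon^2R^4)=O(p^2rS/R^2).
$$
Recall that $g_I=p\lambda_I+q_I$, and that at most $2t$ intervals of length $d$ meet $[t]$. Thus
$$
\sum_a\|g_{(a,a+d]}\|^2\le2p^2F(d)+O(p^2rtS/R^2),
$$
and Lemma~\ref{lem:fisher} completes the proof.
\end{proof}

\section{Lower bound for the needle problem}
\label{sec:needle}

It remains to control the term $W$ of Lemma~\ref{lem:blocks} without losing the logarithm. For each fixed guess $\gamma$, the crossing sequences evolve in a single pass. This lets us use a martingale, and pay for the $2^S$ guesses only once over the whole stream.

\begin{lemma}
\label{lem:martingale}
Let $\cB$ be a partition of an interval into blocks of length $r\le1/p$. For a position $i$ in a block $(a,a+r]$, let $P_i=(a,i-1]$. Then $W=\sum_{B\in\cB}\E_xg_B^x$ satisfies
$$
\E[W_-]\le4p^2rS+\frac3r\sum_i\|g_{P_i}\|^2.
$$
\end{lemma}

\begin{proof}
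Write $g_i^x=g_{P_i}^x$, which is $0$ if $P_i$ is empty. For each block,
$$
L_B^x-1=p\sum_{i\in B}\phi_x(X_i)L^x_{P_i}.
$$
Add a cut after position $i-1$. Lemma~\ref{lem:rect} shows that replacing $L_{P_i}^x$ by $1+g_i^x$ does not change the expectation of the $i$-th term given $\Pi_\cB$. Also $\E_x[\phi_x(y)v(x)]=v(y)-\E_xv(x)$ for any function $v$. Hence
\begin{equation}
\label{eq:W}
W=p\,\E\Big[\sum_i\big(g_i^{X_i}-\E_xg_i^x\big)\ \Big|\ \Pi_\cB\Big].
\end{equation}

Let $\theta=pr$ and $\bar g_i^x=\min\{g_i^x,\theta\}$. By \eqref{eq:floor} we have $|\bar g_i^x|\le\theta$, and clearly $0\le g_i^x-\bar g_i^x\le(g_i^x)^2/\theta$. Define
$$
U_i=\frac{\E_x\bar g_i^x-\bar g_i^{X_i}}{2\theta},\qquad V_i=\frac{\E_x(g_i^x)^2}{\theta^2},\qquad U=\sum_iU_i,\qquad V=\sum_iV_i.
$$
Then $g_i^{X_i}-\E_xg_i^x\ge-\theta(2U_i+V_i)$, so \eqref{eq:W} implies
\begin{equation}
\label{eq:Wminus}
\E[W_-]\le p\theta\big(2\,\E(U-V)_++3\,\E V\big).
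\end{equation}

The vector $g_i$ is a function of $(\Pi_a,\Pi_{i-1})$. Extend this function by zero to the pairs that never occur. For a fixed guess $\gamma$, define $U_i^\gamma$ and $V_i^\gamma$ by evaluating it at $(\Pi_a^\gamma,\Pi_{i-1}^\gamma)$, which depends only on $X_{<i}$. Given $X_{<i}$, the number $V_i^\gamma$ is fixed, while $U_i^\gamma$ lies in $[-1,1]$, has mean zero, and has variance at most $V_i^\gamma$. Since $e^u\le1+u+u^2$ on $[-1,1]$,
$$
\E\big[e^{U_i^\gamma-V_i^\gamma}\mid X_{<i}\big]\le1,\qquad\text{and so}\qquad\E\exp\Big(\sum_i(U_i^\gamma-V_i^\gamma)\Big)\le1.
$$
One of the $2^S$ guesses is $\Gamma$, so $\E e^{U-V}\le2^S$. Jensen's inequality now gives $\E(U-V)_+\le\log(1+2^S)\le2S$. Substituting in \eqref{eq:Wminus} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We must show that $\log\frac1{1-\Adv}=O(\cE)$. First let $\rho=\E_xL^x_{[t]}$ be the likelihood ratio of the whole stream. By Jensen's inequality and Claim~\ref{claim:calc}(2),
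$$
-\log\rho\le\sum_{i=1}^t\E_x\kappa(p\phi_x(X_i))=O\big(t\min\{p^2n,p\}\big),
$$
because $\E_x\phi_x(y)^2\le n$ and $\E_x|\phi_x(y)|\le2$. With \eqref{eq:adv}, this accounts for the terms $n$ and $1/p$ in $\cE$. It remains to prove the bound $O(\Delta)$, where $\Delta=p^2tS/\Lambda$.

\paragraph{Large domains: $27n>\min\{t,1/p\}$.}
Here $\Lambda=O(1)$. Recall that $\E_xg_I^x=\E_xq_I^x$ for every interval $I$.

If $pt\ge1$, partition $[t]$ into $O(pt)$ blocks of length at most $1/p$. Lemma~\ref{lem:short} gives $\E|W|=O(p^2tS)$, and Lemma~\ref{lem:cost} gives $\sum_BK(B)=O(p^2tS)$. We conclude by Lemma~\ref{lem:blocks}.

If $pt<1$, the likelihood ratio of $\Pi_{[t]}$ is $\rho=1+\E_xq^x_{[t]}$, and $\rho\ge1/4$ by \eqref{eq:floor}. Hence $(\log\rho)_-\le2|\rho-1|$, and we conclude by Lemma~\ref{lem:short} and \eqref{eq:adv}.

\paragraph{Small domains: $27n\le\min\{t,1/p\}$.}
Let $R$ be the largest power of three with $R^3n\le\min\{t,1/p\}$, and let $r=Rn$. Then $R\ge3$ and $\log R=\Theta(\Lambda)$. By Lemma~\ref{lem:gain},
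$$
G(d):=\sum_a\|g_{(a,a+d]}\|^2=O(r\Delta)\qquad\text{for }0\le d\le r.
$$
Choose a residue modulo $r$ uniformly. Let $\cB$ consist of the intervals $(a,a+r]$ that meet $[t]$ and have $a$ in that residue class. By \eqref{eq:floor} and Claim~\ref{claim:calc}(2), each block has $K(B)=O(\|g_B\|^2)$. Apply Lemmas~\ref{lem:blocks} and~\ref{lem:martingale}, and average over the residue:
$$
\log\frac1{1-\Adv}\le4p^2rS+\frac3{r^2}\sum_{d=0}^{r-1}G(d)+O\left(\frac{G(r)}r\right).
$$
The last two terms are $O(\Delta)$. So is the first, since $r\le t/R^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
Constants in this proof may depend on $k$, and we may assume that $t$ is large. View the updates as samples from a domain of size $2n$, and take $p=An^{1/k}/\sqrt{nt}$ for a large constant $A$. Then $pn\le At^{-1/6}$, so $\Lambda=\Omega(\log t)$.

Under the uniform distribution, Rosenthal's inequality gives $\E|f_y|^k=O((t/n)^{k/2})$. So with probability at least $0.95$ we have $F_k=O(n(t/n)^{k/2})$, with a constant independent of $A$. If the needle is $(y,\sigma)$, then $f_y$ has mean $\sigma pt$ and variance at most $2t/n$. So with probability at least $0.95$,
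$$
F_k\ge(pt/2)^k=(A/2)^k\,n(t/n)^{k/2}.
$$
For large $A$, comparing the estimate of $F_k$ with a threshold therefore has advantage at least $1/5$. Since $p^2t=A^2n^{2/k-1}$, Theorem~\ref{thm:main} gives $\ell s=\Omega(n^{1-2/k}\log t)$.
\end{proof}

\section{A matching algorithm}
\label{sec:upper}

In this section we assume the hypotheses of Theorem~\ref{thm:upper}, with $C$ large. They imply $t\ge1/p\ge m\ge2$, so that $\Lambda=\log(2+1/(pn))=O(\log t)$.

\subsection{Testing one cell}

Partition $[n]$ into $m$ \emph{cells} whose sizes differ by at most one. The uniform measure $\nu(A)$ of a cell $A$ is at most $\min\{2/m,2/3\}$. A planted sample falls in the cell $A$ of the needle with probability between $\nu(A)+p/3$ and $3/m$. It falls in any other cell $A$ with probability at most $\nu(A)$.

Divide the stream into \emph{rounds} of $w=\lceil108e^8/(p^2m)\rceil$ samples. A cell $A$ \emph{wins} a round if it receives at least $w(\nu(A)+p/6)$ samples in it, and \emph{loses} otherwise. By Chebyshev's inequality, the cell of the needle loses with probability at most $e^{-8}$, and a cell without the needle wins with probability at most $e^{-8}$. A counter capped at the threshold takes $O(\log(2+1/(pm)))=O(\Lambda)$ bits.

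We use the fact that multinomial counts are negatively associated \cite{JP83}. In particular, the probability that several distinct cells all win a given round is at most the product of their individual probabilities.

\subsection{Searching in one pass}

\begin{lemma}
\label{lem:search}
Let $k,b,u,Q$ be positive integers with $u\le Q/2$, and fix a set of at most $kb$ cells. There is a one-pass algorithm that reads $Q$ rounds, uses $O(k\Lambda+u)$ bits, and has the following properties.
\begin{enumerate}
\item It accepts a uniform stream with probability at most $2kQe^{-u}$.
\item For every needle in one of the given cells, it rejects with probability at most $e^{-Q/(16b)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide the given cells among $k$ \emph{slots}, with at most $b$ cells each. A slot with no cells stays idle. Before each round, the random string offers each slot a uniform one of its cells. A free slot begins a \emph{trial} of the offered cell, and tests that cell in every round from then on. The trial is dropped, and the slot becomes free, as soon as the cell has lost at least half of the rounds of the trial. The \emph{age} of a slot is the number of rounds completed by its current trial, or $0$ if it is free. The algorithm accepts as soon as, after a round, some age equals $u$ or the ages sum to at least $k+u$. If this never happens, it rejects.

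For each slot we store a counter, and we store its age and number of wins in unary. The age and the random string identify the cell. This takes $O(k\Lambda+u)$ bits.

Consider a uniform stream. Fix the random string, a round, and numbers $a_1,\ldots,a_k\ge0$. For these to be the ages after that round, a specified cell of slot $j$ must have won at least half of the last $a_j$ rounds, for each $j$. The cells are distinct and the rounds are independent. By a union bound over the rounds won and negative association, the probability is at most $\prod_j2^{a_j}e^{-4a_j}\le e^{-3\sum_ja_j}$. So the ages sum to at least $k+u$ with probability at most
$$
e^{-k-u}\sum_{a_1,\ldots,a_k\ge0}e^{-2\sum_ja_j}=e^{-k-u}(1-e^{-2})^{-k}\le e^{-u}.
$$
Similarly, some age equals $u$ with probability at most $ke^{-3u}$. A union bound over the $Q$ rounds proves the first property.

Now fix a needle, and consider the slot that owns its cell. Imagine this slot running forever, with each trial ending when it is dropped or survives to age $u$. The trials are independent and identically distributed. A trial of the needle's cell is dropped after exactly $a$ rounds with probability at most $2^ae^{-4a}\le e^{-3a}$. A trial of another cell survives $a-1$ rounds with probability at most $e^{-3(a-1)}$. Hence a trial is dropped with probability at most $1-1/(2b)$, and it is dropped after exactly $a$ rounds with probability at most $e^{-3(a-1)}$.

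Let $\beta=1/(8b)$. Put $Y_j=e^{\beta a}$ if trial $j$ is dropped after $a$ rounds, and $Y_j=0$ if it survives. As $e^{\beta a}-1\le\beta e^a$,
$$
\E Y_j\le1-\frac1{2b}+\beta\sum_{a\ge1}e^{a-3(a-1)}\le1-\frac1{2b}+4\beta=1.
$$
Thus $Y_1\cdots Y_j$ is a nonnegative supermartingale. If the algorithm rejects, the trials before the first surviving one last at least $Q/2$ rounds in total, since $u\le Q/2$. The supermartingale then reaches $e^{\beta Q/2}$. By the maximal inequality, this has probability at most $e^{-Q/(16b)}$.
\end{proof}

\subsection{Choosing the parameters}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $c_0>0$ be a small absolute constant, and take $C$ large in terms of $c_0$. Set
$$
Q=\left\lfloor\frac tw\right\rfloor,\quad k=\min\left\{m,\left\lfloor\frac{c_0s}\Lambda\right\rfloor\right\},\quad u_0=\lfloor c_0s\rfloor,\quad\ell'=\min\{\ell,m\},\quad b=\left\lceil\frac m{\ell'k}\right\rceil.
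$$
Then $k\ge1$ and $Q=\Theta(p^2mt)$. The ratios $Q/\log m$ and $u_0/\log t$ are as large as we wish. Put $z=Q/b$, and note that $z\ge1/m$ and
$$
z=\Theta\big(p^2t\min\{m,\ell'k\}\big)=\Theta(\cE).
$$
Divide the cells among $\ell'$ passes, with at most $kb$ cells each. In both cases below the space is $O(k\Lambda+u_0+\log t)$, which is at most $s$. It suffices to show that the two error probabilities sum to $e^{-\Omega(z)}$.

Suppose first that $z\le16u_0$. In each pass, run Lemma~\ref{lem:search} on the cells of that pass with $u=\min\{u_0,\lfloor Q/2\rfloor\}$. Accept if some pass accepts. For either value of $u$, we have $u\ge z/16$ and $200m^3Q\le e^{u/2}$. So a uniform stream is accepted with probability at most
$$
2m^2Qe^{-u}\le\frac{e^{-u/2}}{100m}\le\frac z{100}e^{-z/32}.
$$
A planted stream is rejected with probability at most $e^{-z/16}$. The sum is at most $(1+z/100)e^{-z/32}\le e^{-z/50}$.

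Suppose now that $z>16u_0$. Form $D=\lfloor z/(16u_0)\rfloor$ disjoint segments of $16bu_0$ rounds each. In each pass, run Lemma~\ref{lem:search} independently on every segment with $u=u_0$. Accept if in some pass at least half of the segments accept. On a uniform stream, each run accepts with probability at most $2t^2e^{-u_0}\le e^{-u_0/2}$. For a fixed needle, each run in the pass that owns its cell rejects with probability at most $e^{-u_0}$. The runs within a pass are independent, so the errors sum to at most
$$
(m+1)\,2^De^{-u_0D/4}\le e^{-u_0D/8}=e^{-\Omega(z)}.
$$
\end{proof}

\section{Open problems}
\label{sec:open}

Theorem~\ref{thm:main} holds for all $n,t,\ell,s$ and $p\le1/2$, but we have proved it tight only under the two hypotheses of Theorem~\ref{thm:upper}.

The first hypothesis is $s=\Omega(\log t)$. With less space, the coin problem already shows threshold behavior for one pass \cite{BGZ21}. How does the advantage over a small domain depend on $s$ and $\ell$ when $s$ is too small to hold one counter of $\Lambda$ bits?

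The second hypothesis concerns the number of samples. Over a very large domain, a constant number of needles is statistically enough, whereas our algorithm uses logarithmically many. We do not know whether $O(t)$ bits suffice in one pass when $pt$ is a large constant.

\begin{thebibliography}{99}
\small

\bibitem{AMOP08}
A.~Andoni, A.~McGregor, K.~Onak and R.~Panigrahy.
Better bounds for frequency moments in random-order streams.
arXiv:0808.2222, 2008.

\bibitem{BLM13}
S.~Boucheron, G.~Lugosi and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem{BGMNW16}
M.~Braverman, A.~Garg, T.~Ma, H.~L.~Nguyen and D.~P.~Woodruff.
Communication lower bounds for statistical estimation problems via a distributed data processing inequality.
In \emph{STOC}, 2016.

\bibitem{BGLWWZ24}
M.~Braverman, S.~Garg, Q.~Li, S.~Wang, D.~P.~Woodruff and J.~Zhang.
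A new information complexity measure for multi-pass streaming with applications.
In \emph{STOC}, 2024. arXiv:2403.20283.

\bibitem{BGW20}
M.~Braverman, S.~Garg and D.~P.~Woodruff.
The coin problem with applications to data streams.
In \emph{FOCS}, 2020.

\bibitem{BGZ21}
M.~Braverman, S.~Garg and O.~Zamir.
Tight space complexity of the coin problem.
In \emph{FOCS}, 2021.

\bibitem{BM13}
M.~Braverman and A.~Moitra.
An information complexity approach to extended formulations.
In \emph{STOC}, 2013.

\bibitem{BKSV14}
V.~Braverman, J.~Katzman, C.~Seidell and G.~Vorsanger.
An optimal algorithm for large frequency moments using $O(n^{1-2/k})$ bits.
In \emph{APPROX/RANDOM}, 2014.

\bibitem{CK14}
K.~Chandrasekaran and R.~Karp.
Finding a most biased coin with fewest flips.
In \emph{COLT}, 2014.

\bibitem{CMVW16}
M.~Crouch, A.~McGregor, G.~Valiant and D.~P.~Woodruff.
Stochastic streams: sample complexity vs.\ space complexity.
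In \emph{ESA}, 2016.

\bibitem{Din20}
I.~Dinur.
On the streaming indistinguishability of a random permutation and a random function.
In \emph{EUROCRYPT}, 2020.

\bibitem{GHPS26}
S.~Garg, J.~Hastings, C.~Pabbaraju and V.~Sharan.
A unified approach to memory-sample tradeoffs for detecting planted structures.
arXiv:2603.00770, 2026.

\bibitem{GW16}
M.~G\"o\"os and T.~Watson.
Communication complexity of set-disjointness for all probabilities.
\emph{Theory of Computing} 12, 2016.

\bibitem{Hen65}
F.~C.~Hennie.
One-tape, off-line Turing machine computations.
\emph{Information and Control} 8, 1965.

\bibitem{Jay09}
T.~S.~Jayram.
Hellinger strikes back: a note on the multi-party information complexity of AND.
In \emph{APPROX/RANDOM}, 2009.

\bibitem{JP83}
K.~Joag-Dev and F.~Proschan.
Negative association of random variables with applications.
\emph{Annals of Statistics} 11, 1983.

\bibitem{KJ26}
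H.~Kazemi and V.~Jog.
Tight information complexity of the coin problem in the broadcast model.
arXiv:2608.02776, 2026.

\bibitem{LL25}
Q.~Li and X.~Lyu.
Multi-pass streaming lower bounds for uniformity testing.
arXiv:2511.03960, 2025.

\bibitem{LWZ25}
Q.~Li, S.~Wang and J.~Zhang.
Multi-pass memory lower bounds for learning problems.
In \emph{COLT}, 2025.

\bibitem{LZ23}
S.~Lovett and J.~Zhang.
Streaming lower bounds and asymmetric set-disjointness.
In \emph{FOCS}, 2023. arXiv:2301.05658.

\bibitem{WW15}
O.~Weinstein and D.~P.~Woodruff.
The simultaneous communication of disjointness with applications to data streams.
In \emph{ICALP}, 2015.

\end{thebibliography}

\end{document}
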